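\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=red, linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathcal E}
\newcommand{\cpc}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Capacity on Ahlfors-regular spaces and trees]{Capacity on Ahlfors-regular spaces and on trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ahlfors-regular metric space, tree, capacity, maximal function}

\begin{abstract}
Arcozzi, Rochberg, Sawyer and Wick proved that nonlinear capacities on a bounded Ahlfors-regular space are comparable with those on the boundary of an associated tree. We give a short, self-contained proof. It compares the two potentials one ball at a time, and does not use the Muckenhoupt--Wheeden--Wolff inequality.
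\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The capacity of a set depends on the relative position of its parts at every scale, and for this reason it is usually hard to estimate. On the boundary of a tree the difficulty largely disappears, since any two balls are nested or disjoint. One would therefore like to replace a metric space by a tree without changing capacities by more than a constant factor.

For linear capacities this was done by Benjamini and Peres \cite{BP} on the interval, and by Pemantle and Peres \cite{PP} in Euclidean space. Dyadic models for nonlinear potentials go back to Hedberg and Wolff \cite{HW}; see also \cite{VW} and \cite{COV}. Arcozzi, Rochberg, Sawyer and Wick \cite{ARSW} proved the comparison for all exponents $1<p<\infty$ on every bounded Ahlfors-regular space $X$. Their theorem has since been applied, for instance, to the quasi-additivity of capacity \cite{Ca}.

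The proof in \cite{ARSW} has three parts. The first builds a graph, a tree $T$ and a Lipschitz map $\Lambda:\partial T\to X$ out of Christ's dyadic cubes \cite{Ch}. The second pulls measures back through $\Lambda$, by a careful analysis of its fibers. The third establishes the inequality of Muckenhoupt, Wheeden and Wolff \cite{MW,HW} on the graph, combining the maximal inequality with a good-$\lambda$ argument. It follows that the energies on $X$ and on $\partial T$ are both comparable with one sum over $T$. Another proof of Wolff's inequality on trees appears in \cite{ACLM}, but we know of no proof of the full theorem which avoids that inequality.

Here we compare the two energies without computing either of them. The main point is that $\Lambda$ sends each ball of $\partial T$ into a ball of $X$ of comparable measure. Hence the integral of a function over the second ball is controlled by the integral of its maximal function over the first. Integrating over the radius and dualizing gives the hard half of the comparison. The argument never looks at the fibers of $\Lambda$, at neighboring cubes, or at their boundaries, and so the first two parts shrink as well. The tree comes directly from a sequence of nets. One application of the Hahn--Banach theorem supplies both the reference measure on $\partial T$ and the pullback of all other measures.

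The individual devices are known. The nets with nearest-point parents are those of K\"aenm\"aki, Rajala and Suomala \cite{KRS}, a variant of Christ's construction; see \cite{Me} for the resulting Lipschitz map from an ultrametric space. The lifting of measures is a standard fact of functional analysis. Passing from a ball to a substantial part of it, by duality and the maximal function, is the idea behind the lemma of Boman and Bojarski on dilated balls (see \cite{Bo,Al}). The maximal function is also used to compare radial potentials with fractional maximal functions in \cite{COV}. What this note adds is the observation that these devices are enough to prove the theorem.

\subsection{Main Results and Outline of the Contents}

As in \cite{ARSW}, all spaces are bounded and complete. Such a space $(X,\rho)$, with a Borel measure $m$, is \emph{Ahlfors $Q$-regular} ($Q>0$) if there are constants $c_1,c_2>0$ such that the open balls satisfy
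\begin{equation}\label{ahlfors}
c_1\min\{r,1\}^Q\le m(B(x,r))\le c_2\min\{r,1\}^Q,\qquad x\in X,\ r>0.
\end{equation}
That is, $m$ is finite and $m(B(x,r))$ is comparable with $r^Q$ up to the diameter of $X$. Fix $0<s<1$ and $1<p<\infty$, and let $p'=p/(p-1)$. The kernel, the energy of a measure $\omega$, and the capacity of a compact set $E$ are
\begin{gather*}
K_X(x,y)=\bigl[m(B(x,\rho(x,y)))+m(B(y,\rho(x,y)))\bigr]^{-s},\\
\EE_X(\omega)=\int_X\Bigl(\int_X K_X(x,y)\,d\omega(y)\Bigr)^{p'}dm(x),\\
\cpc_X(E)=\sup\Bigl\{\frac{\omega(E)^p}{\EE_X(\omega)^{p-1}}:\ \omega\neq0,\ \supp\omega\subseteq E\Bigr\},
\end{gather*}
with $\cpc_X(\emptyset)=0$. The same definitions, with the same $p$ and $s$, apply to every other $Q$-regular space. Multiplying the metric by a constant preserves regularity and does not change the kernel, so we assume $\diam X\le1$.

\begin{theorem}[{\cite[Theorem 1]{ARSW}}]\label{main}
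Let $(X,\rho,m)$ be Ahlfors $Q$-regular. There are a tree $T$, a metric $\rho_T$ on $\partial T$, and a Lipschitz surjection $\Lambda:\partial T\to X$ with the following properties. The space $\partial T$, with its $Q$-dimensional Hausdorff measure $m_T$, is Ahlfors $Q$-regular, and
\begin{align}
\cpc_X(E)&\approx\cpc_{\partial T}(\Lambda^{-1}(E))&&\text{for all compact }E\subseteq X,\label{capE}\\
\cpc_X(\Lambda(F))&\approx\cpc_{\partial T}(F)&&\text{for all compact }F\subseteq\partial T.\label{capF}
\end{align}
The constants depend only on $p,s,Q,c_1,c_2$.
\end{theorem}

The analytic content of the theorem lies in the following statement, in which no tree appears.

\begin{theorem}\label{energy}
Let $(X,\rho,m)$ and $(Y,\rho_Y,\mu)$ be compact Ahlfors $Q$-regular spaces, and let $\Lambda:Y\to X$ be a Lipschitz map with $\Lambda_*\mu=m$. Then, for all measures $\nu$ on $Y$,
$$
\EE_X(\Lambda_*\nu)\approx\EE_Y(\nu).
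$$
\end{theorem}

Section \ref{sectree} constructs $T$, $\Lambda$ and $\mu$. Section \ref{secenergy}, which is independent of it, proves Theorem \ref{energy}. Theorem \ref{main} is deduced in Section \ref{secproof}. Beyond basic measure theory and the theorems of Hahn--Banach and Riesz, we use only the Hardy--Littlewood maximal inequality, whose proof is recalled in the Appendix.

\medskip
\noindent\textbf{Notation.} \emph{Measures are positive, finite and Borel unless stated otherwise, and $\Lambda_*\nu(E)=\nu(\Lambda^{-1}(E))$. We write $U\lesssim V$ when $U\le CV$, where $C$ depends only on $p,s,Q$ and on the regularity constants, diameters and Lipschitz constants involved. We write $U\approx V$ when $U\lesssim V\lesssim U$. Both sides may be infinite.}

\section{A Metric Space and a Tree}\label{sectree}

\emph{In this section we organize a sequence of nets in $X$ into a tree, and we map each ray of the tree to its limit in $X$. We then check that any lift of $m$ to the space of rays is Ahlfors regular.}

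\subsection{The Tree and the Map \texorpdfstring{$\Lambda$}{Lambda}}

Call a subset of $X$ \emph{$r$-separated} if its distinct points are at distance greater than $r$. The balls of radius $r/2$ around such points are disjoint, so by \eqref{ahlfors} their number is bounded in terms of $r$. We can thus choose finite sets $Z_0\subseteq Z_1\subseteq\cdots$ such that $Z_k$ is a maximal $4^{-k}$-separated set. Then $Z_0$ is a single point, and each point of $X$ is at distance at most $4^{-k}$ from $Z_k$.

For each $w\in Z_{k+1}$, fix a point $\pi_k(w)$ of $Z_k$ nearest to $w$. The vertices of $T$ are the pairs $(k,z)$ with $k\ge0$ and $z\in Z_k$, and the parent of $(k+1,w)$ is $(k,\pi_k(w))$. Every vertex has a child, since $\pi_k(z)=z$ for $z\in Z_k$. The boundary of $T$ is the set of rays from the root,
$$
\partial T=\{\xi=(\xi_k)_{k\ge0}:\ \xi_k\in Z_k,\ \xi_k=\pi_k(\xi_{k+1})\text{ for all }k\}.
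$$
For distinct rays put
$$
\rho_T(\xi,\eta)=\tfrac83\,4^{-n},\qquad n=\max\{k:\ \xi_k=\eta_k\}.
$$
This is the length of the path from $\xi$ to $\eta$ when the edges between levels $k$ and $k+1$ have length $4^{-k}$. It induces the product topology, so $\partial T$, a closed subset of $\prod_kZ_k$, is compact. Its balls are the nonempty sets
$$
\partial S(k,z)=\{\xi\in\partial T:\ \xi_k=z\},\qquad k\ge 0,\ z\in Z_k.
$$

Along a ray we have $\rho(\xi_k,\xi_{k+1})\le4^{-k}$. Since $X$ is complete, $\Lambda(\xi):=\lim_k\xi_k$ exists, and
\begin{equation}\label{tail}
\rho(\xi_k,\Lambda(\xi))\le\tfrac43\,4^{-k}.
\end{equation}

\begin{lemma}\label{tree}
The map $\Lambda$ is $1$-Lipschitz and onto; in particular, $X$ is compact. For every vertex $(k,z)$,
\begin{equation}\label{sandwich}
\Lambda^{-1}\bigl(B(z,\tfrac16\,4^{-k})\bigr)\subseteq\partial S(k,z)\subseteq\Lambda^{-1}\bigl(B(z,2\cdot4^{-k})\bigr).
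\end{equation}
\end{lemma}

\begin{proof}
The Lipschitz bound and the second inclusion follow from \eqref{tail}. By that inclusion the compact set $\Lambda(\partial T)$ is dense in $X$, so it equals $X$.

Suppose now that $\rho(\Lambda(\xi),z)<\frac16\,4^{-k}$. By \eqref{tail},
$$
\rho(\xi_{k+1},z)<\tfrac13\,4^{-k}+\tfrac16\,4^{-k}=\tfrac12\,4^{-k}.
$$
The point $\xi_k=\pi_k(\xi_{k+1})$ is at least as close to $\xi_{k+1}$ as $z$ is. Hence $\rho(\xi_k,z)<4^{-k}$, and separation gives $\xi_k=z$.
\end{proof}

\subsection{Lifting Measures}

\begin{lemma}\label{lift}
Let $F$ be a compact metric space and let $\Lambda:F\to X$ be continuous. Every measure $\omega$ on $\Lambda(F)$ equals $\Lambda_*\nu$ for some measure $\nu$ on $F$.
\end{lemma}

\begin{proof}
The map $\varphi\mapsto\varphi\circ\Lambda$ embeds the real Banach space $C(\Lambda(F))$ isometrically in $C(F)$. On its range, the functional $\varphi\circ\Lambda\mapsto\int\varphi\,d\omega$ has norm $\omega(\Lambda(F))$. By the theorems of Hahn--Banach and Riesz, it is given by a signed measure $\nu$ on $F$ of total variation $\omega(\Lambda(F))$. Taking $\varphi=1$ shows that $\nu(F)$ equals this total variation, so $\nu\ge0$. Finally, $\Lambda_*\nu=\omega$ because the two measures agree on continuous functions.
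\end{proof}

Apply the lemma to $F=\partial T$ and $\omega=m$, and fix a measure $\mu$ on $\partial T$ with $\Lambda_*\mu=m$.

\begin{proposition}\label{regular}
The space $(\partial T,\rho_T,\mu)$ is Ahlfors $Q$-regular, and $\mu\approx m_T$ on Borel sets.
\end{proposition}

\begin{proof}
Taking $\mu$-measures in \eqref{sandwich} and using \eqref{ahlfors}, we get
\begin{equation}\label{cyl}
\mu(\partial S(k,z))\approx4^{-kQ}.
\end{equation}
The ball of center $\xi$ and radius $r$ is $\partial S(k,\xi_k)$, where $k\ge0$ is the least integer with $\frac83\,4^{-k}<r$. Since $4^{-k}\approx\min\{r,1\}$, the measure $\mu$ is Ahlfors $Q$-regular.

The comparison with Hausdorff measure is the usual one. A set of diameter $t$ has outer $\mu$-measure $\lesssim t^Q$, so $\mu\lesssim m_T$. For any $n$, an open set is a disjoint union of sets $\partial S(k,z)$ with $k\ge n$. Hence \eqref{cyl} gives $m_T\lesssim\mu$ on open sets, and then on Borel sets by the outer regularity of $\mu$.
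\end{proof}

By \eqref{cyl}, the number of children of a vertex is bounded. Thus $T$ has bounded degree, like the tree in \cite{ARSW}.

\section{Comparing the Energies}\label{secenergy}

\emph{In this section we prove Theorem \ref{energy}. A contraction brings charges closer together, so one inequality is immediate. The other follows by duality from a pointwise estimate.}

\medskip

For a Borel function $f\ge0$ on $X$, let
$$
Mf(x)=\sup_{B\ni x}\frac1{m(B)}\int_Bf\,dm,
$$
where $B$ runs over the open balls containing $x$. The sets $\{Mf>t\}$ are open, so $Mf$ is Borel.

\begin{thma}[Hardy--Littlewood; see {\cite[Chapter 2]{He}}]
If $X$ is compact and Ahlfors regular and $1<p<\infty$, then $\|Mf\|_{L^p(m)}\lesssim\|f\|_{L^p(m)}$.
\end{thma}

Let $X$, $Y$ and $\Lambda$ be as in Theorem \ref{energy}. After multiplying $\rho_Y$ by a constant, we may assume that $\Lambda$ is $1$-Lipschitz. Put $a=Qs$ and define the Riesz potential
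\begin{equation}\label{layer}
I_X\omega(x)=\int_X\frac{d\omega(y)}{\rho(x,y)^{a}}=a\int_0^\infty\omega(B(x,r))\,\frac{dr}{r^{a+1}}.
\end{equation}
The second equality is Tonelli's theorem. Define $I_Y$ in the same way. For functions we write $I_Xf=I_X(f\,dm)$ and $I_Yg=I_Y(g\,d\mu)$. Both spaces are bounded and regular, so $K_X\approx\rho^{-a}$ and $K_Y\approx\rho_Y^{-a}$. Therefore
\begin{equation}\label{riesz}
\EE_X(\omega)\approx\|I_X\omega\|_{L^{p'}(m)}^{p'},\qquad
\EE_Y(\nu)\approx\|I_Y\nu\|_{L^{p'}(\mu)}^{p'}.
\end{equation}

\begin{lemma}\label{key}
Let $f\ge0$ be in $L^p(m)$ and let $g=(Mf)\circ\Lambda$. Then
$$
I_Xf(\Lambda(\eta))\lesssim I_Yg(\eta)\qquad\text{for every }\eta\in Y.
$$
\end{lemma}

\begin{proof}
For $r>0$ consider the balls $B'=B(\eta,r)$ in $Y$ and $B=B(\Lambda(\eta),r)$ in $X$. Since $\Lambda(B')\subseteq B$, at every point of $B'$ the function $g$ is at least the mean of $f$ over $B$. Since both spaces are $Q$-regular, $m(B)\lesssim\mu(B')$. Hence
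\begin{equation}\label{ball}
\int_Bf\,dm\le\frac{m(B)}{\mu(B')}\int_{B'}g\,d\mu\lesssim\int_{B'}g\,d\mu.
\end{equation}
Integrate against $a\,r^{-a-1}dr$ and use \eqref{layer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Let $\omega=\Lambda_*\nu$. As $\Lambda$ is $1$-Lipschitz,
$$
I_Y\nu(\xi)\le\int_Y\frac{d\nu(\eta)}{\rho(\Lambda(\xi),\Lambda(\eta))^a}=I_X\omega(\Lambda(\xi)).
$$
Since $\Lambda_*\mu=m$, this gives $\|I_Y\nu\|_{L^{p'}(\mu)}\le\|I_X\omega\|_{L^{p'}(m)}$.

For the converse, take $f\ge0$ with $\|f\|_{L^p(m)}\le1$, and let $g=(Mf)\circ\Lambda$. By $\Lambda_*\mu=m$ and Theorem A,
$$
\|g\|_{L^p(\mu)}=\|Mf\|_{L^p(m)}\lesssim1.
$$
The symmetry of the kernels, Lemma \ref{key} and H\"older's inequality now give
\begin{align*}
\int_Xf\,I_X\omega\,dm&=\int_Y(I_Xf)\circ\Lambda\,d\nu\\
&\lesssim\int_YI_Yg\,d\nu=\int_Yg\,I_Y\nu\,d\mu\lesssim\|I_Y\nu\|_{L^{p'}(\mu)}.
\end{align*}
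Taking the supremum over $f$ yields $\|I_X\omega\|_{L^{p'}(m)}\lesssim\|I_Y\nu\|_{L^{p'}(\mu)}$. The theorem follows from \eqref{riesz}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

\emph{It remains to observe that the suprema defining the two capacities correspond term by term.}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T$, $\rho_T$, $\Lambda$ and $\mu$ from Section \ref{sectree}. By Proposition \ref{regular}, $(\partial T,\rho_T,m_T)$ is Ahlfors $Q$-regular, and replacing $m_T$ by $\mu$ changes kernels, energies and capacities only by bounded factors. So we may work with $Y=(\partial T,\rho_T,\mu)$. By Lemma \ref{tree} and Proposition \ref{regular}, Theorem \ref{energy} applies to $\Lambda:Y\to X$.

Let $F\subseteq\partial T$ be compact. By Lemma \ref{lift}, $\nu\mapsto\Lambda_*\nu$ maps the measures supported in $F$ \emph{onto} the measures supported in $\Lambda(F)$. It preserves total mass, and by Theorem \ref{energy} it preserves energy up to constants. Hence, with $\nu$ running over the nonzero measures supported in $F$,
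$$
\cpc_X(\Lambda(F))=\sup_\nu\frac{\nu(F)^p}{\EE_X(\Lambda_*\nu)^{p-1}}
\approx\sup_\nu\frac{\nu(F)^p}{\EE_{\partial T}(\nu)^{p-1}}=\cpc_{\partial T}(F).
$$
This is \eqref{capF}. If $E\subseteq X$ is compact, then $F=\Lambda^{-1}(E)$ is compact, and $\Lambda(F)=E$ because $\Lambda$ is onto. This gives \eqref{capE}.
\end{proof}

\begin{remark}[Other trees]
The same argument applies to the tree of Christ's cubes $Q_\alpha$ used in \cite{ARSW}, and to the tree of dyadic subcubes of $[0,1]^n$. A cube of generation $k$ has diameter $\lesssim\delta^k$ and measure $\approx\delta^{kQ}$, for a fixed $\delta\in(0,1)$. Almost every $x$ lies in exactly one cube of each generation, and these cubes form a ray $\sigma(x)$ with $\Lambda(\sigma(x))=x$. The measure $\mu=\sigma_*m$ satisfies $\Lambda_*\mu=m$ and gives mass $m(Q_\alpha)$ to the rays through $\alpha$. Thus $\mu$ is $Q$-regular, $\Lambda$ is Lipschitz, and Theorem \ref{energy} and Lemma \ref{lift} apply as above.
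\end{remark}

\begin{remark}[Other kernels]
Let $\kappa:[0,\infty)\to[0,\infty]$ be nonincreasing and right-continuous, and write $\{\kappa>u\}=[0,r(u))$. Then
$$
\int_X\kappa(\rho(x,y))\,d\omega(y)=\int_0^\infty\omega\bigl(B(x,r(u))\bigr)\,du.
$$
Using this in place of \eqref{layer}, and integrating \eqref{ball} in $u$, we obtain \eqref{capE} and \eqref{capF} for the kernels $\kappa(\rho)$ and $\kappa(\rho_T)$. The constants do not depend on $\kappa$.
\end{remark}

\begin{remark}
The recursive formulas of \cite[Section 5]{ARSW} rest on a further comparison, between $\EE_{\partial T}(\nu)$ and a weighted sum over the vertices of $T$. That comparison is Wolff's inequality on the tree. It is not part of Theorem \ref{main}, and we neither use nor reprove it.
\end{remark}

\section{Appendix: The Maximal Inequality}

We recall the classical proof of Theorem A. By \eqref{ahlfors}, $m(B(x,3r))\le D\,m(B(x,r))$ with $D=3^Qc_2/c_1$. A compact subset of $\{Mf>t\}$ is covered by finitely many balls on which the mean of $f$ exceeds $t$. Go through them in order of nonincreasing radius, and keep each ball which is disjoint from those already kept. The triples of the kept balls still cover the compact set. By inner regularity,
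$$
m(\{Mf>t\})\le\frac Dt\int_Xf\,dm.
$$
Apply this to $f\chi_{\{f>t/2\}}$ at height $t/2$. Since $Mf\le t/2+M(f\chi_{\{f>t/2\}})$, we obtain
\begin{align*}
\int_X(Mf)^p\,dm&=p\int_0^\infty t^{p-1}m(\{Mf>t\})\,dt\\
&\le2Dp\int_0^\infty t^{p-2}\int_{\{f>t/2\}}f\,dm\,dt=2^pDp'\int_Xf^p\,dm.
\end{align*}

\end{document}
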